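\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\DW}{D^{\mathrm{DW}}}
\newcommand{\LS}{D^{\mathrm{LS}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Short Proof that Anisotropic Voronoi Diagrams\\ of Nets are Orphan-Free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canas and Gortler proved that the Du/Wang and Labelle/Shewchuk diagrams of a sufficiently fine net have connected regions in every dimension. We derive each of these results in a few lines from the identity that makes ordinary Voronoi regions convex. The argument also improves both constants.
\end{abstract}

\section{Introduction}

An anisotropic Voronoi diagram divides a domain among a set of sites according to a metric that changes from point to point. Geodesic distance can be used for this purpose~\cite{LL}, but it is cheaper to measure the vector from a site to a point with a single value of the metric. Labelle and Shewchuk~\cite{LS} take the value at the site, and Du and Wang~\cite{DW} the value at the point. In the resulting LS and DW diagrams a region may have \emph{orphans}, components that do not contain its site. Excluding them has useful consequences: in the plane, the dual of a non-degenerate orphan-free DW diagram is an embedded mesh~\cite{duals}.

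Labelle and Shewchuk remove orphans in two dimensions by inserting sites. Canas and Gortler~\cite{CG} gave a condition that covers both diagrams and all dimensions: it is enough that the sites form an $\e$-net and that $\e\sigma$ be small, where $\sigma$ measures the variation of the metric. Their thresholds are $0.09868$ for DW diagrams and $0.0584$ for LS diagrams. The proof, which has eleven lemmas, locates two points at which a segment meets the bisector of two neighboring sites. It then uses matrix perturbation bounds to show that a difference quotient between these points cannot vanish. The only other treatment known to us, by Canas~\cite{Canas}, extends the result to Delone sets with the same proof structure.

In this paper we give a direct proof, with the larger thresholds $1/6$ and $1/9$. In a fixed Euclidean norm, the difference of the squared distances to two sites $v,w$ is an affine function. So a point of the region of $v$ that moves a fraction $\lambda$ of the way toward $v$ prefers $v$ to $w$ by a margin of at least $\lambda|v-w|^2$. If the norm is well chosen, the variation of the metric costs only $O(\lambda\sigma\e^3)$, and $\lambda$ cancels. There is no need to find points on a bisector, to know that the sites are neighbors, or to estimate differences of quadratic forms.

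Several ingredients come from earlier work. The plan of proving that regions are star-shaped, by setting the separation of the sites against the variation of the metric, is that of~\cite{CG}. So are the elementary comparisons between norms at nearby points, which we reprove. The affine identity is classical, and is a form of Stewart's theorem. For LS diagrams, star-shapedness goes back to the visibility lemma of~\cite{LS}. As we recall it, that paper also shows that a bisector point outside the ``wedge'' of two sites is at distance at least $1/\sqrt{k^2-1}$ times their separation, where $k$ is the distortion between their metrics. The estimate in Lemma~\ref{lem:LS} is a close relative of this one. The proofs below use no outside results.

\section{Preliminary definitions}\label{sec:defs}

A metric on $\Omega\subset\mathbb{R}^n$ is a continuous field $Q$ of symmetric positive definite matrices. Each $a\in\Omega$ then carries a Euclidean norm $|x|_a=(x^tQ_ax)^{1/2}$. The two distances from a site $v$ to a point $p$ are
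\[
\DW(v,p)=|p-v|_p, \qquad \LS(v,p)=|p-v|_v .
\]
If $D$ is either of them and $V\subset\Omega$ is the set of sites, the region of $v\in V$ is
\[
R_v=\{p\in\Omega : D(v,p)\le D(w,p)\text{ for all } w\in V\}.
\]
The diagram is \emph{orphan-free} if every region is connected.

\begin{definition}[\cite{CG}]
The set $V$ is an \emph{$\e$-cover} if each $p\in\Omega$ has a site $v$ with $D(v,p)\le\e$. It is an \emph{asymmetric $\e$-net} if, in addition, $\max\{D(v,w),D(w,v)\}>\e$ for all distinct $v,w\in V$.
\end{definition}

\noindent{\bf The domain.}
We assume throughout that $\Omega$ contains the segment from each site $v$ to each point of $R_v$, as it does when $\Omega$ is convex. The proofs in~\cite{CG} make this assumption tacitly, and it cannot simply be dropped, even for $Q=I$. For example, the sites $(\pm1,0)$ form a $3/2$-net of the rectangle $(-2,2)\times(-1,1)$ slit along $(-2,1]\times\{1/2\}$, and the slit cuts the region of $(-1,0)$ in two.

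\section{Setup}

Let $M_a$ be the symmetric positive definite square root of $Q_a$, so that $|x|_a=\|M_ax\|$. Here $\|\cdot\|$ denotes the standard norm on vectors and the induced operator norm on matrices.

\begin{definition}[\cite{CG}]
The \emph{maximum variation} of $Q$ is the least $\sigma$ for which
\[
\|M_bM_a^{-1}-I\|\le\sigma\,|a-b|_a \qquad\text{for all } a,b\in\Omega .
\]
\end{definition}

We take $\sigma$ to be finite, and use it only through the following comparison.

\begin{lem}\label{lem:norms}
If $|a-b|_a\le\delta$, then $(1-\sigma\delta)|x|_a\le|x|_b\le(1+\sigma\delta)|x|_a$ for all $x$.
\end{lem}
\begin{proof}
By the triangle inequality, $\bigl||x|_b-|x|_a\bigr|\le\|(M_bM_a^{-1}-I)M_ax\|\le\sigma\delta|x|_a$.
\end{proof}

\section{Orphan-free diagrams of nets}

Let $V$ be an $\e$-cover, and suppose that $s=\e\sigma<1$. We say that a site $w\ne v$ \emph{blocks} $v$ if, for some $q\in R_v$ and $0<\lambda\le1$,
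\[
D(w,p)\le D(v,p), \qquad\text{where } p=(1-\lambda)q+\lambda v .
\]
If no site blocks $v$, then $R_v$ contains the segment from each of its points to $v$. It is thus star-shaped about $v$, and in particular connected. We will show that a blocking site is too close to $v$ for $V$ to be a net.

Suppose then that $w$ blocks $v$, fix $q,\lambda,p$ as above, and put $r=D(v,q)$. Since $v$ is a nearest site to $q$,
\begin{equation}\label{eq:r}
r\le\e \qquad\text{and}\qquad D(w,q)\ge r .
\end{equation}
In any Euclidean norm $|\cdot|$, the function $f(x)=|x-w|^2-|x-v|^2$ is affine. Hence $\lambda f(v)=f(p)-(1-\lambda)f(q)$, that is,
\begin{equation}\label{eq:affine}
\lambda|v-w|^2=\bigl(|p-w|^2-|p-v|^2\bigr)+(1-\lambda)\bigl(|q-v|^2-|q-w|^2\bigr).
\end{equation}
For each diagram, we apply \eqref{eq:affine} in the norm that measures $D(w,p)$.

\subsection{Du/Wang diagrams}

Here $D=\DW$, and the norm to use is $|\cdot|_p$.

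\begin{lem}\label{lem:DW}
If $w$ blocks $v$ in the DW diagram, then $|v-w|_v^2$ and $|v-w|_w^2$ are both at most $4s(1+s)^2\e^2$.
\end{lem}
\begin{proof}
Since $|q-p|_q=\lambda r\le\lambda\e$, Lemma~\ref{lem:norms} and \eqref{eq:r} give
\[
|q-v|_p\le(1+\lambda s)r, \qquad |q-w|_p\ge(1-\lambda s)r\ge0 .
\]
Because $w$ blocks $v$,
\begin{equation}\label{eq:near}
|p-w|_p\le|p-v|_p=(1-\lambda)|q-v|_p\le(1-\lambda)(1+\lambda s)r\le\e .
\end{equation}
In particular, the first term on the right of \eqref{eq:affine} is not positive, and so
\[
\lambda|v-w|_p^2\le(1-\lambda)\bigl[(1+\lambda s)^2-(1-\lambda s)^2\bigr]r^2\le4\lambda s\e^2 .
\]
Thus $|v-w|_p^2\le4s\e^2$. By \eqref{eq:near} and Lemma~\ref{lem:norms}, the norms $|\cdot|_v$ and $|\cdot|_w$ are both at most $(1+s)|\cdot|_p$, and the claim follows.
\end{proof}

\begin{thm}\label{thm:DW}
Let $V$ be an asymmetric $\e$-net for $\DW$, with $\e\sigma\le1/6$. Then every region of its Du/Wang diagram is star-shaped about its site, and the diagram is orphan-free.
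\end{thm}
\begin{proof}
We have $4s(1+s)^2\le49/54<1$. If $w$ blocked $v$, then by Lemma~\ref{lem:DW} both $D(v,w)$ and $D(w,v)$ would be less than $\e$, which is impossible in a net.
\end{proof}

\subsection{Labelle/Shewchuk diagrams}

Now $D=\LS$, and the norm to use is $|\cdot|_w$. Put $k=(1+s)/(1-s)\ge1$.

\begin{lem}\label{lem:LS}
If $w$ blocks $v$ in the LS diagram, then $|v-w|_v^2$ and $|v-w|_w^2$ are both at most $k^2(k^2-1)\e^2$.
\end{lem}
\begin{proof}
Because $w$ blocks $v$,
\[
|p-w|_w\le|p-v|_v=(1-\lambda)r\le\e .
\]
Lemma~\ref{lem:norms} therefore gives $(1-s)|x|_w\le|x|_p\le(1+s)|x|_v$, and the same with $v$ and $w$ exchanged. So each of the norms $|\cdot|_v$, $|\cdot|_w$ is at most $k$ times the other. In particular $|q-v|_w\le kr$, while $|q-w|_w\ge r$ by \eqref{eq:r}. Substituting $p-v=(1-\lambda)(q-v)$ in \eqref{eq:affine}, we get
\begin{align*}
\lambda|v-w|_w^2
&=|p-w|_w^2+\lambda(1-\lambda)|q-v|_w^2-(1-\lambda)|q-w|_w^2\\
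&\le(1-\lambda)\bigl[(1-\lambda)+\lambda k^2-1\bigr]r^2
\;\le\;\lambda(k^2-1)\e^2 .
\end{align*}
Thus $|v-w|_w^2\le(k^2-1)\e^2$, and $|v-w|_v^2$ is at most $k^2$ times as large.
\end{proof}

\begin{thm}\label{thm:LS}
Let $V$ be an asymmetric $\e$-net for $\LS$, with $\e\sigma\le1/9$. Then every region of its Labelle/Shewchuk diagram is star-shaped about its site, and the diagram is orphan-free.
\end{thm}
\begin{proof}
We have $k\le5/4$, so $k^2(k^2-1)\le225/256<1$. By Lemma~\ref{lem:LS} and the net property, no site blocks another.
\end{proof}

\section{Conclusion}

Since $1/6>0.09868$ and $1/9>0.0584$, Theorems~\ref{thm:DW} and~\ref{thm:LS} contain the two theorems of~\cite{CG}, together with the star-shapedness obtained in their proofs. We do not claim that the new thresholds are optimal.

Lemmas~\ref{lem:DW} and~\ref{lem:LS} use only the cover property, so they also apply to the Delone sets of~\cite{Canas}. These are the $\e$-covers in which distinct sites satisfy $\max\{D(v,w),D(w,v)\}\ge P$ for a given $P>0$. For $s<1$, such a set has star-shaped regions as soon as
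\[
(P/\e)^2>4s(1+s)^2 \quad\text{(DW)}, \qquad (P/\e)^2>k^2(k^2-1) \quad\text{(LS)} .
\]
Written in this notation, the corresponding conditions of~\cite{Canas} have right-hand sides that are larger by factors of $2+s$ and $3$, respectively.

\end{document}
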